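\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}
\def\vh{\hat{p}}
\def\ls{\lesssim}
\def\om{\omega}
\def\rd{\partial}
\def\Rt{\mathbb R^3}
\def\St{\mathbb S^2}

\title[A short proof of the Luk-Strain criterion]{A short proof of the Luk-Strain continuation criterion for the relativistic Vlasov-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luk and Strain proved that a classical solution of the relativistic Vlasov-Maxwell system can be continued as long as the projection of its momentum support to a plane is bounded or, more generally, obeys an integral bound. We give a short proof of the general theorem. We show that the work done on a particle is bounded linearly in terms of the \emph{volume} of the momentum support, whatever its shape. The criterion then follows, under weaker hypotheses, from the linear Gronwall inequality.
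\end{abstract}

\maketitle

\section{Introduction}

A collisionless plasma in three dimensions is described by a particle density $f(t,x,p)\geq 0$, with position $x\in\Rt$ and momentum $p\in\Rt$, and by fields $E(t,x),B(t,x)\in\Rt$. They solve the relativistic Vlasov-Maxwell system
\begin{align}
&\rd_t f+\vh\cdot\nabla_x f+(E+\vh\times B)\cdot\nabla_p f=0,\label{vlasov}\\
&\rd_t E=\nabla_x\times B-j,\qquad \rd_t B=-\nabla_x\times E,\label{maxwell}\\
&\nabla_x\cdot E=\rho,\qquad \nabla_x\cdot B=0,\label{constraints}
\end{align}
where
$$
p_0\eqdef\sqrt{1+|p|^2},\qquad \vh\eqdef\frac{p}{p_0},\qquad
\rho\eqdef4\pi\int_{\Rt}f\,dp,\qquad j\eqdef4\pi\int_{\Rt}\vh f\,dp.
$$
Equation \eqref{vlasov} says that $f$ is constant along the characteristics
\begin{equation}\label{char}
X'=\hat V,\qquad V'=E(t,X)+\hat V\times B(t,X).
\end{equation}

Throughout the paper, the initial data $(f_0,E_0,B_0)$ satisfy \eqref{constraints} and
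\begin{equation}\label{data}
0\leq f_0\in H^5(\Rt_x\times\Rt_p),\qquad \operatorname{supp}f_0\mbox{ is compact},\qquad E_0,B_0\in H^5(\Rt_x),
\end{equation}
and $(f,E,B)$ is the unique classical solution with these data on a finite interval $[0,T)$. We say that the solution \emph{continues beyond $T$} if it extends uniquely in $C^1$ to $[0,T+\epsilon]$ for some $\epsilon>0$. The momentum support and its radius are
\begin{align*}
\Omega(t)&\eqdef\{p\in\Rt: f(t,x,p)\neq0\mbox{ for some }x\in\Rt\},\\
P(t)&\eqdef1+\sup\{|p|:p\in\Omega(s),\ 0\leq s\leq t\},
\end{align*}
with $\sup\emptyset=0$. The function $P$ is non-decreasing. It is finite on $[0,T)$, because $|X'|<1$ in \eqref{char} and the fields are continuous. The basic continuation theorem is the following.\footnote{This is the formulation for $H^5$ data on which \cite{LS} also relies; see Theorem 1.1 and the first footnote there.}

\begin{theorem}[Glassey-Strauss \cite{GS86}]\label{GS.theorem}
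If $P$ is bounded on $[0,T)$, then the solution continues beyond $T$.
\end{theorem}

Luk and Strain showed that it is enough to control two components of the momentum. Our purpose is to give a simple proof of their two theorems, the second of which is the general form of the first.

\begin{theorem}[Luk-Strain \cite{LS}]\label{LS.plane}
Suppose that, for some plane $Q\subset\Rt$ through the origin, the orthogonal projections of the sets $\Omega(t)$ to $Q$ are bounded uniformly in $t\in[0,T)$. Then the solution continues beyond $T$.
\end{theorem}

\begin{theorem}[Luk-Strain \cite{LS}]\label{LS.general}
Suppose that $\kappa(t,\gamma)>1$ is a measurable function of $t\in[0,T)$ and $\gamma\in[0,2\pi]$ with
\begin{equation}\label{LS.1}
\sup\Big\{\sqrt{p_1^2+p_2^2}:\ p\in\Omega(t),\ \frac{p_2}{p_1}=\tan\gamma\Big\}<\kappa(t,\gamma),
\end{equation}
and that $A(t)\eqdef\|\kappa(t,\cdot)\|_{L^4_\gamma}$ satisfies
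\begin{equation}\label{LS.2}
\int_0^T\bigg(A(t)^2+\Big(\int_0^tA(s)^8\,ds\Big)^{\frac12}\bigg)dt<\infty.
\end{equation}
Then the solution continues beyond $T$.
\end{theorem}

We deduce both from a criterion in which no plane appears. Let $|\Omega(t)|$ be the Lebesgue measure of $\Omega(t)$. It is a measurable function of $t$, since $\{(t,p):p\in\Omega(t)\}$ is open in $[0,T)\times\Rt$.

\begin{theorem}\label{vol.theorem}
If
\begin{equation}\label{vol.condition}
\int_0^T(T-t)^{\frac12}\,\frac{|\Omega(t)|}{P(t)}\,dt<\infty,
\end{equation}
then $P$ is bounded on $[0,T)$ and the solution continues beyond $T$.
\end{theorem}

\begin{remark}\label{gain}
The ratio $|\Omega(t)|/P(t)$ is at most twice the area of the projection of $\Omega(t)$ to any plane. Hence the term containing $A^8$ can be dropped from \eqref{LS.2}, the space $L^4_\gamma$ can be replaced by $L^2_\gamma$, and the plane may depend on time in an arbitrary way.
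\end{remark}

\subsection{Some earlier work on continuation criteria}

Theorem \ref{GS.theorem} was reproved by Klainerman-Staffilani \cite{KS} and by Bouchut-Golse-Pallard \cite{BGP}. Criteria in terms of the charge density or of other momentum averages of $f$ are due to Pallard \cite{Pallard05,Pallard15}, Sospedra-Alfonso and Illner \cite{AI}, Luk-Strain \cite{LS2}, Kunze \cite{Kunze} and Patel \cite{Patel}, among others. Patel also adapted the argument of \cite{LS} to extend Theorems \ref{LS.plane} and \ref{LS.general} to planes that move uniformly continuously in time. By Remark \ref{gain}, no continuity is needed.

A recent preprint of OpenAI \cite{OAI} obtains global existence, with no a priori assumption, for smooth data with compactly supported $f_0$. That argument is far more involved. It is a bootstrap on signed momentum increments, with decompositions in momentum, distance and angle, and with bounds on occupation times and on changes of direction. We use none of its results.

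\subsection{Strategy of proof}

From the literature we take only Theorem \ref{GS.theorem} and the Glassey-Strauss formula for $E$, both of which are also quoted in \cite{LS}. The kernels in that formula contain negative powers of
\begin{equation}\label{w.def}
w=w(p,\om)\eqdef p_0+p\cdot\om=p_0(1+\vh\cdot\om),\qquad\om\in\St,
\end{equation}
which is small when $p$ is large and points along $-\om$.

\subsubsection{The singularity}

In \cite{LS}, the integral of $f/w$ in $p$ is estimated for each fixed $\om$. This calls for an analysis of the angles between $p$, $\om$ and the normal to the plane, and it loses a factor $\log P$. We fix $p$ and integrate in $\om$ first. The integral of $w^{-2}$ over $\St$ equals $4\pi$ for every $p$, so the remaining integration in $p$ sees only the volume $|\Omega|$. This identity is classical: it is the invariance of the total solid angle under aberration. Hernandez-Patel-Salguero \cite{HPS} use the same order of integration for the linear term of the two-dimensional system.

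\subsubsection{The nonlinear term}

The energy of a particle changes at the rate $\hat V\cdot E$, so we estimate only this component of the field. The nonlinear kernel is orthogonal to $\om$, and pairing it with $\hat V$ gains a factor $(1+\hat V\cdot\om)^{1/2}$. This supplies exactly the square root of the Jacobian of the map that fills a time slice with the backward light cones of the particle. One application of the Cauchy-Schwarz inequality then leaves the field energy in one factor and the integral of $w^{-2}$ in the other.

The change of variables is due to Pallard \cite{Pallard05} and is also used in \cite{LS}. The orthogonality was exploited by Pallard in \cite[Lemma 2.1 and Section 2.3]{Pallard15}, as is noted in \cite{OAI}. The momentum increment along a characteristic is also the central quantity for Cheverry-Ibrahim \cite{CI}. What we add is the combination of these devices with the integration over $\St$ at fixed $p$, which gives a bound linear in $|\Omega|$. It removes from the proof in \cite{LS} the formula for $B$, the flux estimate on null cones, the splitting into good and bad field components, the angular case analysis, all logarithms, and the final bootstrap.

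\subsection{Outline of the paper}

Section \ref{sec.cons} recalls the conservation laws and Section \ref{sec.GS} the formula for $E$. Section \ref{sec.main} integrates the singularity, Section \ref{sec.field} bounds the work done on a particle, and Section \ref{sec.end} proves Theorems \ref{LS.plane}--\ref{vol.theorem}. We write $a\ls b$ if $a\leq Cb$ with $C$ depending only on $T$ and the initial data. The surface measure on $\St$ is $d\om$, and $K\eqdef|E|+|B|$.

\section{Conservation laws}\label{sec.cons}

We need two standard bounds.

\begin{proposition}\label{cons}
For $0\leq t<T$,
$$
0\leq f(t,x,p)\ls\mathbf 1_{\Omega(t)}(p),\qquad \|K(t,\cdot)\|_{L^2(\Rt)}\ls1.
$$
\end{proposition}

\begin{proof}
The first holds because $f$ is constant along characteristics and $f_0$ is bounded. For the second, let
$$
e\eqdef\frac12(|E|^2+|B|^2)+4\pi\int_{\Rt}p_0f\,dp,\qquad m\eqdef E\times B+4\pi\int_{\Rt}pf\,dp.
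$$
By \eqref{vlasov} and \eqref{maxwell}, $\rd_te+\nabla_x\cdot m=0$. Since $|m|\leq e$, the integral of $e(t,\cdot)$ over $\{|x|\leq R-t\}$ does not increase with $t$. Let $R\to\infty$, and note that the initial energy is finite by \eqref{data}.
\end{proof}

\section{Glassey-Strauss decomposition of the electric field}\label{sec.GS}

We state the representation formula in polar coordinates on the backward light cone, with $w$ as in \eqref{w.def}.\footnote{See also \cite[Section 3]{Kunze}. The numerical factor in front of the integrals varies in the literature and plays no role here.}

\begin{proposition}[Glassey-Strauss {\cite[Theorem 3]{GS86}}]\label{rep}
We have $E=E_D+E_T+E_S$, where
\begin{align}
E_T(t,x)&=-\int_0^t\int_{\St}\int_{\Rt}\frac{\om+\vh}{w^2}\,f\,dp\,d\om\,ds,\label{ET}\\
E_S(t,x)&=-\int_0^t\int_{\St}\int_{\Rt}(t-s)\,Z\,f\,dp\,d\om\,ds,\label{ES}
\end{align}
and
$$
Z\eqdef(F\cdot\nabla_p)\,\frac{\om+\vh}{1+\vh\cdot\om},\qquad F\eqdef E+\vh\times B.
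$$
In these integrals $f$ and $F$ are evaluated at $(s,x+(t-s)\om,p)$. The data term is
$$
E_D(t,x)=E_{\rm free}(t,x)-t\int_{\St}\int_{\Rt}\frac{\om-(\vh\cdot\om)\vh}{1+\vh\cdot\om}\,f_0(x+t\om,p)\,dp\,d\om,
$$
where $E_{\rm free}$ solves the free wave equation with data $(E_0,\nabla_x\times B_0-j|_{t=0})$.
\end{proposition}

By \eqref{data}, the functions $E_0$, $\nabla E_0$, $\nabla B_0$, $f_0$ and $j|_{t=0}$ are bounded, and $1+\vh\cdot\om$ has a positive lower bound on the compact support of $f_0$. With Kirchhoff's formula this gives
\begin{equation}\label{ED}
|E_D|\ls1\quad\mbox{on }[0,T)\times\Rt.
\end{equation}

The next proposition is all we need to know about the nonlinear kernel $Z$.

\begin{proposition}\label{kernel}
For every $v\in\Rt$ with $|v|\leq1$,
$$
|v\cdot Z|\ls(1+v\cdot\om)^{\frac12}\,\frac{K}{w}.
$$
\end{proposition}

\begin{proof}
Expanding the square shows that
\begin{equation}\label{square}
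|v+\om|^2\leq2(1+v\cdot\om)\qquad\mbox{whenever }|v|\leq1.
\end{equation}
The vector $\frac{\om+\vh}{1+\vh\cdot\om}$ equals $\frac{p_0\om+p}{w}$. Its scalar product with $\om$ is identically $1$, so $\om\cdot Z=0$. Since $\nabla_pp_0=\vh$ and $\nabla_pw=\vh+\om$,
$$
Z=\frac1w\bigg(F+(\vh\cdot F)\,\om-\frac{(\vh+\om)\cdot F}{1+\vh\cdot\om}\,(\vh+\om)\bigg).
$$
Thus \eqref{square}, applied to $\vh$, gives $|Z|\leq4|F|/w\leq4K/w$. Finally, $v\cdot Z=(v+\om)\cdot Z$, and we apply \eqref{square} to $v$.
\end{proof}

\section{Main identity for the singularity}\label{sec.main}

\begin{proposition}\label{main.id}
For every measurable set $\Omega\subset\Rt$,
$$
\int_{\St}\int_{\Omega}\frac{dp\,d\om}{w^2}=4\pi|\Omega|.
$$
\end{proposition}

\begin{proof}
For fixed $p$, polar coordinates with axis $p$ give
$$
\int_{\St}\frac{d\om}{w^2}=2\pi\int_{-1}^1\frac{du}{(p_0+|p|u)^2}=\frac{4\pi}{p_0^2-|p|^2}=4\pi.
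$$
Now integrate over $p\in\Omega$.
\end{proof}

\section{Estimates for the electric field along a characteristic}\label{sec.field}

In this section we fix $t\in(0,T)$ and a $C^1$ curve $X:[0,t]\to\Rt$ with $|X'|<1$. For $0\leq s<\tau<t$ and $\om\in\St$, set
$$
Y_s(\tau,\om)\eqdef X(\tau)+(\tau-s)\om,\qquad J_s(\tau,\om)\eqdef(\tau-s)^2\big(1+X'(\tau)\cdot\om\big).
$$
We first recall Pallard's change of variables \cite{Pallard05}, with its proof.

\begin{lemma}\label{cov}
For $0\leq s<t$ and every measurable $h:\Rt\to[0,\infty)$,
$$
\int_s^t\int_{\St}h(Y_s)\,J_s\,d\om\,d\tau\leq\int_{\Rt}h(y)\,dy.
$$
\end{lemma}

\begin{proof}
The derivative of $Y_s$ in $\om$ is multiplication by $\tau-s$ on the plane $\om^\perp$, and the component of $\rd_\tau Y_s=X'+\om$ along $\om$ is $1+X'\cdot\om>0$. So $J_s$ is the Jacobian of $Y_s$, and it remains to check that $Y_s$ is injective. If $Y_s(\tau_1,\om_1)=Y_s(\tau_2,\om_2)$ with $\tau_1<\tau_2$, then
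$$
\tau_2-\tau_1\leq|(\tau_2-s)\om_2-(\tau_1-s)\om_1|=|X(\tau_2)-X(\tau_1)|,
$$
which contradicts $|X'|<1$. For fixed $\tau$, the map is clearly injective in $\om$.
\end{proof}

\begin{proposition}\label{work}
With a constant independent of $t$ and $X$,
$$
\int_0^t|X'(\tau)\cdot E(\tau,X(\tau))|\,d\tau\ls1+\int_0^t(t-s)^{\frac12}|\Omega(s)|\,ds.
$$
\end{proposition}

\begin{proof}
By \eqref{ED}, the contribution of $E_D$ is $\ls1$. By \eqref{ET} and Propositions \ref{cons} and \ref{main.id}, we have $|E_T(\tau,x)|\ls\int_0^\tau|\Omega(s)|\,ds$. Hence
$$
\int_0^t|E_T(\tau,X(\tau))|\,d\tau\ls\int_0^t(t-s)|\Omega(s)|\,ds\ls\int_0^t(t-s)^{\frac12}|\Omega(s)|\,ds.
$$

For $E_S$, we use \eqref{ES} at the point $(\tau,X(\tau))$. Proposition \ref{kernel} with $v=X'(\tau)$ gives
$$
(\tau-s)\,|X'(\tau)\cdot Z|\ls\frac{J_s^{1/2}K(s,Y_s)}{w}.
$$
Bounding $f$ by Proposition \ref{cons} and exchanging the integrals in $s$ and $\tau$, we obtain
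$$
\int_0^t|X'(\tau)\cdot E_S(\tau,X(\tau))|\,d\tau\ls\int_0^tI(s)\,ds,
$$
where
$$
I(s)\eqdef\int_s^t\int_{\St}\int_{\Omega(s)}\frac{J_s^{1/2}K(s,Y_s)}{w}\,dp\,d\om\,d\tau.
$$
The numerator does not depend on $p$. By the Cauchy-Schwarz inequality in $(p,\om,\tau)$, followed by Lemma \ref{cov} and Proposition \ref{main.id},
\begin{align*}
I(s)^2&\leq\bigg(|\Omega(s)|\int_s^t\int_{\St}K(s,Y_s)^2J_s\,d\om\,d\tau\bigg)\bigg(\int_s^t\int_{\St}\int_{\Omega(s)}\frac{dp\,d\om\,d\tau}{w^2}\bigg)\\
&\leq4\pi(t-s)\,|\Omega(s)|^2\,\|K(s,\cdot)\|_{L^2(\Rt)}^2.
\end{align*}
Thus $I(s)\ls(t-s)^{1/2}|\Omega(s)|$ by Proposition \ref{cons}.
\end{proof}

\section{Conclusion of the proof}\label{sec.end}

\begin{proof}[Proof of Theorem \ref{vol.theorem}]
Let $t<T$ and $p\in\Omega(t)$. There is a characteristic $(X,V)$ with $V(t)=p$ along which $f\neq0$, so that $V(0)\in\Omega(0)$. By \eqref{char},
$$
\frac{d}{d\tau}\sqrt{1+|V(\tau)|^2}=\hat V\cdot(E+\hat V\times B)=X'(\tau)\cdot E(\tau,X(\tau)).
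$$
Proposition \ref{work} therefore gives $|p|\ls1+\int_0^t(T-s)^{1/2}|\Omega(s)|\,ds$. The right side is non-decreasing in $t$, so for all $t<T$,
$$
P(t)\leq C+C\int_0^tg(s)P(s)\,ds,\qquad g(s)\eqdef(T-s)^{\frac12}\,\frac{|\Omega(s)|}{P(s)},
$$
where $C$ depends only on $T$ and the data. The function $P$ is locally bounded on $[0,T)$, and $g\in L^1(0,T)$ by \eqref{vol.condition}. Gronwall's inequality yields $P(t)\leq C\exp(C\|g\|_{L^1(0,T)})$, and Theorem \ref{GS.theorem} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{LS.plane} and \ref{LS.general}]
Assume \eqref{LS.1} and \eqref{LS.2}. In cylindrical coordinates $p=(u\cos\gamma,u\sin\gamma,p_3)$,
$$
|\Omega(t)|\leq2P(t)\int_0^{2\pi}\int_0^{\kappa(t,\gamma)}u\,du\,d\gamma=P(t)\,\|\kappa(t,\cdot)\|_{L^2_\gamma}^2\leq\sqrt{2\pi}\,P(t)\,A(t)^2.
$$
Since $A^2\in L^1(0,T)$, condition \eqref{vol.condition} holds. This proves Theorem \ref{LS.general}. After a rotation taking $Q$ to $\{p_3=0\}$, Theorem \ref{LS.plane} is the case of constant $\kappa$.
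\end{proof}

\end{document}
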